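# A zero–one law for twisted Diophantine approximation along the primes and other sifted sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every irrational $\alpha$ and every non-increasing $\psi$, we show that an explicit series decides whether $\|p\alpha-\gamma\|\le\psi(p)$ has infinitely many prime solutions for almost all or for almost no $\gamma$. We prove the criterion for general sifted sets. We then determine exactly the set of $\alpha$ for which Kurzweil's theorem holds along such a set, closing the gap between two inclusions of Hauke. We also find the best rate of approximation along the primes that is valid for every irrational $\alpha$: it is $\log p/(p\log\log p)$.

## 1. Introduction

Let $\lambda$ be Lebesgue measure on $\mathbb T=\mathbb R/\mathbb Z$, let $\|\cdot\|$ be the distance to the nearest integer, and let $\mathbb P$ be the set of primes. Throughout, $\psi:\mathbb N\to[0,\infty)$ is non-increasing. For $\mathcal A\subseteq\mathbb N$ put
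$$T_{\mathcal A}(\psi,\alpha)=\{\gamma\in\mathbb T:\ \|n\alpha-\gamma\|\le\psi(n)\text{ for infinitely many }n\in\mathcal A\}.$$
The *Kurzweil set* $\mathcal K_{\mathcal A}$ consists of the real $\alpha$ such that $\lambda(T_{\mathcal A}(\psi,\alpha))=1$ whenever $\sum_{n\in\mathcal A}\psi(n)=\infty$. Write
$$\mathrm{BAD}_F=\{\alpha:\liminf_{q\to\infty}qF(q)\|q\alpha\|>0\},\qquad \mathrm{BAD}=\mathrm{BAD}_1.$$
The partial quotients of $\alpha$ are $a_j$, and the denominators of its convergents are $q_j$.

For any $\mathcal P\subseteq\mathbb P$ define
$$f(x)=\prod_{p\in\mathcal P,\ p\le x}\Big(1-\frac1p\Big)^{-1},\qquad g(q)=\prod_{p\in\mathcal P,\ p\mid q}\Big(1-\frac1p\Big)^{-1}.$$
Call $\mathcal A$ *$\mathcal P$-sifted* if the following hold.

- **(S1)** For some $\rho\in(0,1]$, no sufficiently large $n\in\mathcal A$ has a prime factor $p\in\mathcal P$ with $p\le n^\rho$.
- **(S2)** $A(x):=\#(\mathcal A\cap[1,x])\gg x/f(x)$ for large $x$.

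The primes are $\mathbb P$-sifted. The $\varnothing$-sifted sets are the sets of positive lower density.

### 1.1 Previous results

Kurzweil [Ku] proved that $\mathcal K_{\mathbb N}=\mathrm{BAD}$. Fuchs and Kim [FK] proved that, for every irrational $\alpha$, the set $T_{\mathbb N}(\psi,\alpha)$ is null or full according as
$$\sum_j\ \sum_{q_j\le n<q_{j+1}}\min\{\psi(n),\|q_j\alpha\|\}\tag{1}$$
converges or diverges. Kim and Neckrasov [KN] recently extended this to matrices, for regular $\psi$ and unrestricted denominators.

Along the primes, Hauke and Kowalski [HK] treated $\psi(n)=c/n$ for a class of $\alpha$ containing $\mathrm{BAD}$. The strongest general result we know is the main theorem of Hauke [H]. It assumes:

- condition (S1);
- $\#(\mathcal A\cap[x,2x))\asymp x/f(x)$, with $f(x)\gg(\log x)^\delta$ for some $\delta>0$;
- a power-saving discrepancy bound for $(n\alpha)_{n\in\mathcal A}$ for each $\alpha\in\mathrm{BAD}$.

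Its conclusion is
$$\mathrm{BAD}\subseteq\mathcal K_{\mathcal A}\subseteq\mathrm{BAD}_f.\tag{2}$$
Hauke also proved that $\mathcal K_{\mathcal A}=\mathrm{BAD}$ if $\mathcal A$ has positive lower density and $(n\alpha)_{n\in\mathcal A}$ is uniformly distributed for all $\alpha\in\mathrm{BAD}$.

For the primes he showed that the second inclusion in (2) is strict. He left open whether the first is strict, what $\mathcal K_{\mathcal A}$ is, and what replaces (1). We answer these three questions.

### 1.2 New results

Let $E^\eta$ be the open $\eta$-neighbourhood of $E\subseteq\mathbb T$. Call $\alpha$ *$\mathcal A$-spread* if every compact $E$ with $\lambda(E)>0$ satisfies
$$\inf_{\eta>0}\ \liminf_{x\to\infty}\frac{\#\{n\in\mathcal A,\ n\le x:\ n\alpha\in E^\eta\}}{A(x)}>0.\tag{3}$$
This holds if $(n\alpha)_{n\in\mathcal A}$ is uniformly distributed, since the left side is then at least $\lambda(E)$. Define
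$$\Delta(n)=\min\Big\{\frac{\|q\alpha\|}{g(q)}:\ q\in\mathbb N,\ \frac q{g(q)}\le\frac n{f(n)}\Big\},\qquad S(\psi,\alpha)=\sum_{n\ge1}\min\Big\{\frac{\psi(n)}{f(n)},\ \Delta(n)\Big\}.$$

**Theorem 1.** *Let $\mathcal P$ be any set of primes, let $\mathcal A$ be $\mathcal P$-sifted, and let $\alpha$ be irrational.*

*(a) If $S(\psi,\alpha)<\infty$, then $\lambda(T_{\mathcal A}(\psi,\alpha))=0$.*

*(b) If $S(\psi,\alpha)=\infty$, then $\lambda(T_{\mathcal A}(\psi,\alpha))\ge c$, where $c>0$ depends only on $\mathcal A$ and $\mathcal P$.*

*(c) If $S(\psi,\alpha)=\infty$, and either $\alpha$ is $\mathcal A$-spread or $d\mathcal A\subseteq\mathcal A$ for some integer $d\ge2$, then $\lambda(T_{\mathcal A}(\psi,\alpha))=1$.*

**Theorem 2.** *Let $\mathcal A$ be $\mathcal P$-sifted, and put*
$$\mathcal B_{\mathcal P}=\Big\{\alpha:\ \liminf_{q\to\infty}\ q\|q\alpha\|\frac{f(q)}{g(q)^2}>0\Big\}.$$
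*Then*
$$\mathcal K_{\mathcal A}=\{\alpha\in\mathcal B_{\mathcal P}:\ \alpha\text{ is }\mathcal A\text{-spread}\}.$$
*If $d\mathcal A\subseteq\mathcal A$ for some integer $d\ge2$, then $\mathcal K_{\mathcal A}=\mathcal B_{\mathcal P}$.*

Neither theorem assumes a discrepancy bound or any growth of $f$. Since $1\le g(q)\ll\log\log q$ for large $q$, Hauke's hypotheses give $\mathrm{BAD}\subseteq\mathcal B_{\mathcal P}\subseteq\mathrm{BAD}_f$, and they make every $\alpha\in\mathrm{BAD}$ spread. So Theorem 2 contains (2). For $\mathcal P=\varnothing$, Theorem 2 contains Hauke's positive-density theorem, and Theorem 1 contains the Fuchs–Kim theorem.

**Corollary 3 (primes).** *Let $\alpha$ be irrational.*

*(a) The set $T_{\mathbb P}(\psi,\alpha)$ is null or full according as*
$$\sum_{n\ge2}\min\Big\{\frac{\psi(n)}{\log n},\ \min_{\varphi(q)\le\pi(n)}\frac{\varphi(q)}q\|q\alpha\|\Big\}$$
*converges or diverges.*

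*(b) We have*
$$\alpha\in\mathcal K_{\mathbb P}\iff\liminf_{q\to\infty}\frac{\varphi(q)^2\log q}{q}\|q\alpha\|>0\iff a_{j+1}=O\Big(\frac{\varphi(q_j)^2}{q_j^2}\log q_j\Big)\ \text{ as }j\to\infty.$$

*(c) There is no non-decreasing $F:\mathbb N\to(0,\infty)$ with $\mathcal K_{\mathbb P}=\mathrm{BAD}_F$. In particular $\mathcal K_{\mathbb P}\ne\mathrm{BAD}$.*

*(d) Suppose that $\log q_j=O(j)$, as holds for almost every $\alpha$. Then $T_{\mathbb P}(\psi,\alpha)$ is full whenever $\sum_p\psi(p)=\infty$ and $n\psi(n)/\log n$ is non-increasing for $n\ge2$.*

Hauke expected that $\mathcal K_{\mathbb P}$ is not of the form $\mathrm{BAD}_F$. By (c) this is true for non-decreasing $F$, while (b) exhibits an arithmetic $F$ that works. Part (d) gives the phenomenon of Chaika and Constantine [CC] along the primes, a possibility raised in [H].

**Corollary 4 (the optimal universal rate).** *For every irrational $\alpha$ and almost every $\gamma$,*
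$$\liminf_{p\to\infty}\frac{p\log\log p}{\log p}\,\|p\alpha-\gamma\|=0.$$
*Conversely, if $\omega(x)\to\infty$, there is an irrational $\alpha$ such that $\omega(p)\frac{p\log\log p}{\log p}\|p\alpha-\gamma\|\to\infty$ for almost every $\gamma$.*

Let $\mathcal N_m$ be the set of positive integers all of whose prime factors are $\equiv1\pmod m$. Let $\mathbb S_2$ and $\mathbb L$ be the sets of positive integers represented by $x^2+y^2$ and by $x^2+xy+y^2$.

**Corollary 5.** *For $m\ge3$, the zero–one law of Theorem 1 holds for $\mathcal N_m$ and every irrational $\alpha$, with $\mathcal P=\{p\not\equiv1 \bmod m\}$. Moreover,*
$$\mathcal K_{\mathcal N_m}=\Big\{\alpha:\ \liminf_{q\to\infty}q\|q\alpha\|(\log q)^{1-1/\varphi(m)}\prod_{p\mid q,\ p\not\equiv1\,(m)}\Big(1-\frac1p\Big)^2>0\Big\}.$$
*The Kurzweil sets of $\mathbb S_2$, $\mathbb L$ and $\mathbb S_2\cap\mathbb L$ are given by this formula with $m=4,3,12$ respectively.*

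The last three sets do not satisfy (S1). For them we determine the Kurzweil set, but do not claim the series criterion.

### 1.3 Method

As in [HK] and [H], we combine a second-moment argument with an upper-bound sieve and with the structure of Bohr sets (see also Chow [Ch]). Our covering arguments adapt those of [Ku] and [FK].

There are two main new ingredients. Proposition 11 counts close pairs uniformly in $\alpha$ and in the two scales, and shows that all excess clustering is controlled by a single fraction. Lemma 9 is a gap principle for fractions weighted by $g$, which allows that excess to be summed over scales.

## 2. Preliminaries

Fix a $\mathcal P$-sifted set $\mathcal A$. In Sections 2–5, implied constants depend only on $\mathcal A$ and $\mathcal P$, and $\alpha$ is irrational unless stated otherwise. Let $B(y,r)$ be the closed arc of radius $r$ about $y$. Put $g(-q)=g(q)$ and
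$$N(x)=\frac x{f(x)},\qquad\Phi(q)=\frac q{g(q)},\qquad\theta(q)=\frac{\|q\alpha\|}{g(q)}.$$
Thus $\Delta(n)=\min\{\theta(q):\Phi(q)\le N(n)\}$.

By Mertens' theorem,
$$\frac{f(y)}{f(x)}\ll\frac{\log2y}{\log2x}\ll\log\frac{2y}x\qquad(1\le x\le y).\tag{4}$$
In particular $f(x)\ll\log 2x$, and $f(x^c)\asymp_c f(x)$ for $c>0$. We have $g(q)\le\min\{q,f(q)\}$ and $g(qr)\le g(q)g(r)$. Also
$$\sum_{1\le i\le L}g(i)\le\sum_{1\le i\le L}\frac i{\varphi(i)}\ll L\qquad(L>0).\tag{5}$$

Since $f(n)/f(n-1)\le n/(n-1)$, the function $N$ is non-decreasing on $\mathbb N$. It satisfies $N(1)=1$ and $N(x)\to\infty$. Furthermore,
$$\Phi(q)\le N(n)\quad\Longrightarrow\quad q\ll n\ \text{ and }\ f(q)\ll f(n).\tag{6}$$
Indeed, if $q>n$, then $q/n\le f(q)/f(n)\ll\log(2q/n)$. It follows that $\Delta$ is well defined, positive and non-increasing, and that it tends to $0$.

If $h$ runs over an arithmetic progression with difference $q$ and at most $L$ terms, and $z\ge2$, then
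$$\sum_h\ \prod_{p\mid h,\ p\nmid q,\ p\le z}\Big(1-\frac1p\Big)^{-1}\ll L+\log z.\tag{7}$$
To see this, let $P$ be the product of the primes $p\le z$ not dividing $q$. The summand is $\ll\sum_{d\mid(h,P)}1/d$, so the sum is $\ll\sum_{d\mid P}d^{-1}(L/d+1)$.

We use the standard upper-bound sieve [HR, Theorem 2.2] in the following form.

**Lemma 6.** *Let $I$ be an interval of length $L\ge1$. For each prime $p\le L^4$, let $\Omega_p$ be a set of at most two residue classes modulo $p$. The number of integers in $I$ avoiding every $\Omega_p$ is $\ll L\prod_{p\le L^4}(1-|\Omega_p|/p)$, with an absolute constant.*

Put $\sigma=\rho/2$ and $\mathcal A_X=\mathcal A\cap(\sqrt X,X]$. For large $X$, no element of $\mathcal A_X$ has a prime factor $p\in\mathcal P$ with $p\le X^\sigma$. Hence Lemma 6, (4) and (S2) give
$$|\mathcal A_X|\sim A(X)\asymp N(X)\qquad(X\to\infty).\tag{8}$$

For $k\ge0$ write
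$$f_k=f(2^k),\qquad\Delta_k=\Delta(2^k),\qquad u_k=N(2^k)\psi(2^k),\qquad v_k=2^k\Delta_k.$$

**Lemma 7.** *We have $S(\psi,\alpha)=\infty$ if and only if $\sum_k\min(u_k,v_k)=\infty$. If $\mathcal C\subseteq\mathbb N$ has counting function $\asymp N(x)$ for large $x$, then $\sum_{n\in\mathcal C}\psi(n)=\infty$ if and only if $\sum_ku_k=\infty$.*

*Proof.* The first statement is Cauchy condensation. By (4), $\sum_{n\le x}1/f(n)\asymp N(x)$. Partial summation therefore shows that $\sum_{n\in\mathcal C}\psi(n)$ and $\sum_n\psi(n)/f(n)$ diverge together. Apply condensation to the latter series. ∎

**Lemma 8 (covering).** *For all real $\alpha$, all $q,d\in\mathbb N$ and all $x,r\ge0$,*
$$\lambda\Big(\bigcup_{n\in d\mathcal A,\ n\le x}B(n\alpha,r)\Big)\ll r\,\Phi(q)+x\,\theta(q).$$

*Proof.* We first show that $\mathcal A$ meets $O(\Phi(q))$ classes modulo $q$. We may assume that $q$ is large. The elements up to $\sqrt q$ occupy at most $\sqrt q\ll\Phi(q)$ classes. The others are divisible by no $p\in\mathcal P$ with $p\mid q$ and $p\le q^\sigma$. They therefore occupy at most $\Phi(q)f(q)/f(q^\sigma)\ll\Phi(q)$ classes. The same bound follows for $d\mathcal A$.

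Let $b$ be an integer nearest to $q\alpha$. For $n\in d\mathcal A$ with $n\le x$, the point $n\alpha$ is within $x\|q\alpha\|/q$ of $nb/q$, and $nb/q$ takes $O(\Phi(q))$ values modulo $1$. ∎

Call $q$ *reduced* if it is coprime to the integer nearest to $q\alpha$.

**Lemma 9 (gap principle).** *There is $c_0>0$ such that the following hold.*

*(a) Every $q$ has a reduced divisor $q'$ with $\Phi(q')\le\Phi(q)$ and $\theta(q')\le\theta(q)$.*

*(b) For each $n$, at most one reduced $q$ satisfies $\Phi(q)\le N(n)$ and $\theta(q)<c_0/n$.*

*(c) If $\Delta_k<\Delta_{k-1}$, then $v_{k-1}\ge c_0/2$.*

*Proof.* (a) Let $b$ be the integer nearest to $q\alpha$, and put $d=(q,b)$ and $q'=q/d$. Then $q'$ is reduced, $\|q'\alpha\|=\|q\alpha\|/d$, and $g(q)\le d\,g(q')$.

(b) Let $q\ne q'$ be reduced, with nearest integers $b,b'$, and suppose $\Phi(q),\Phi(q')\le N(n)$. Put $\vartheta=\max\{\theta(q),\theta(q')\}$. The integer $D=|bq'-b'q|$ is a positive multiple of $(q,q')$, and
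$$D\le q\|q'\alpha\|+q'\|q\alpha\|\le2N(n)\,\vartheta\, g(q)g(q').$$
By (6),
$$g(q)g(q')=g((q,q'))\,g(qq')\le D\,f(\max(q,q'))\ll Df(n).$$
Hence $n\vartheta\gg1$.

(c) By (a), the minima $\Delta_{k-1}$ and $\Delta_k$ are attained at reduced integers, and these are distinct. Apply (b) with $n=2^k$. ∎

## 3. Proof of Theorem 1(a)

Put $\mu_k=\min(u_k,v_k)$, so that $\sum\mu_k<\infty$. Let
$$E_k=\bigcup_{n\in\mathcal A,\ 2^k\le n<2^{k+1}}B(n\alpha,\psi(2^k)).$$
Then $T_{\mathcal A}(\psi,\alpha)\subseteq\limsup E_k$, and $\lambda(E_k)\ll u_k$ by (8).

Partition the indices $k$ into maximal intervals on which $\Delta_k$ is constant. These intervals are finite. Let $[s,s']$ be one of them, with $s$ so large that $\mu_{s-1}<c_0/2$. Lemma 9(c) forces $\mu_{s-1}=u_{s-1}$. Hence $u_s\le2u_{s-1}=2\mu_{s-1}$.

If some $k\in[s,s']$ has $v_k<u_k$, let $\ell$ be the largest such $k$. Choose $q$ with $\Phi(q)\le N(2^s)$ and $\theta(q)=\Delta_s=\Delta_\ell$. Lemma 8 gives
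$$\lambda\Big(\bigcup_{s\le k\le\ell}E_k\Big)\ll\psi(2^s)\Phi(q)+2^\ell\theta(q)\le u_s+v_\ell\le2\mu_{s-1}+\mu_\ell.$$
Every remaining $k\in[s,s']$ has $\lambda(E_k)\ll u_k=\mu_k$. So, whether or not $\ell$ exists,
$$\lambda\Big(\bigcup_{s\le k\le s'}E_k\Big)\ll\sum_{s-1\le k\le s'}\mu_k.$$
These bounds are summable over the intervals. The Borel–Cantelli lemma finishes the proof. ∎

## 4. Counting close pairs

For $Y\ge1$ and $0<t<1/2$ define
$$M(Y,t)=\max_{1\le q\le Y}\ g(q)\min\Big\{\frac Yq,\frac t{\|q\alpha\|}\Big\}=\max_{1\le q\le Y}\min\Big\{\frac Y{\Phi(q)},\frac t{\theta(q)}\Big\}.$$

**Slicing.** We use the following decomposition twice. Given coprime integers $q\ge1$ and $b$, put
$$\delta=|q\alpha-b|,\qquad J=\min\{Y/q,\ t/\delta\},\qquad K=qt+Y\delta.$$
Then $JK\le2Yt$. To each $(h,c)\in\mathbb Z^2$ with $|h|\le Y$ and $|h\alpha-c|\le t$, attach the integer
$$j=hb-cq=q(h\alpha-c)-h(q\alpha-b).$$
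It satisfies $|j|\le K$. For fixed $j$ we have $hb\equiv j\pmod q$ and $|j+h(q\alpha-b)|\le qt$. Thus, for fixed $j$, the integer $h$ lies in a progression with difference $q$ and at most $2J+1$ terms.

**Lemma 10.** *For $Y\ge1$ and $0<t<1/2$,*
$$\sum_{1\le h\le Y,\ \|h\alpha\|\le t}g(h)\ll Yt+f(Y)+M(Y,t).$$

*Proof.* Put $V=Yt$. We sum $g(h)$ over
$$\Lambda=\{(h,c)\in\mathbb Z^2:\ 1\le h\le Y,\ |h\alpha-c|\le t\}.$$
This set is a disjoint union of *rays*
$$\{i(r,s):\ 1\le i\le\min(Y/r,\ t/\|r\alpha\|)\},$$
one for each primitive $(r,s)\in\Lambda$. By (5) and $g(ir)\le g(i)g(r)$, each ray contributes $O(M(Y,t))$. Points $(h,c)$ and $(h',c')$ on different rays satisfy
$$1\le|hc'-h'c|\le2V.\tag{9}$$
If $V<1/2$ there is at most one ray, so assume $V\ge1/2$.

By Dirichlet's theorem, choose coprime $q,b$ with $q\le\sqrt{Y/t}$ and $\delta\le\sqrt{t/Y}$. In the resulting slicing, $J\ge\sqrt V$ and $K\le2\sqrt V$. The points with $j=0$ form at most one ray, which we discard at a cost of $O(M(Y,t))$.

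Put $z=4V$ and write $g=g_1g_2$, where $g_1$ involves the primes $\le z$ and $g_2$ the primes $>z$. Then
$$g(h)\le g_1(h)+f(z)\,(g_2(h)-1).\tag{10}$$

*Small primes.* Fix $j\ne0$. A prime dividing both $h$ and $q$ divides $j$. By (7), the points with this $j$ contribute $\ll g(j)(J+\log z)\ll g(j)J$ to $\sum g_1(h)$. Summing over $j$ with (5) gives $O(JK)=O(V)$.

*Large primes.* A point $i(r,s)$ with $j\ne0$ has $i\mid j$, so $i\le2\sqrt V\le z$. Hence each remaining ray has at most $2\sqrt V$ points, and $g_2$ takes the constant value $g_2(r)$ on it. By (9), a prime $p>z$ divides $r$ for at most one ray. Therefore
$$\prod_{\text{rays}}g_2(r)\le F:=f(Y).$$
If $F=1$, the second term of (10) vanishes. Otherwise, at most two rays have $g_2(r)>F^{1/3}$, and we discard them too.

For each other ray write $g_2(r)=F^{\xi_r/3}$. Then $0\le\xi_r\le1$ and $\sum\xi_r\le3$. By convexity, $g_2(r)-1\le\xi_rF^{1/3}$. So the second term of (10) contributes at most
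$$6f(z)\sqrt V\,F^{1/3}\ll V^{2/3}F^{1/3}\le V+F.\qquad∎$$

**Proposition 11.** *There is $X_0$, depending only on $\mathcal A$ and $\mathcal P$, such that for $X_0\le X\le Y$ and $X^{-2}\le t<1/2$,*
$$U:=\#\{(m,n)\in\mathcal A_X\times\mathcal A_Y:\ \|(n-m)\alpha\|\le t\}\ll\frac X{f(X)f(Y)}\big(Yt+f(Y)+M(Y,t)\big).$$

*Proof.* **Case $Y\le X^8$.** The pairs with $m=n$ number $O(X/f(X))$. For fixed $h=n-m\ne0$, sieve $m\le X$ with $\Omega_p=\{0,-h\}$ for $p\in\mathcal P$, $p\le X^\sigma$. Since $1-2/p\le(1-1/p)^2$, Lemma 6 and (4) bound the number of $m$ by
$$\ll\frac{Xg(h)}{f(X^\sigma)^2}\ll\frac{Xg(h)}{f(X)f(Y)}.$$
Now sum over $h$ using Lemma 10.

**Case $Y>X^8$.** Choose coprime $q,b$ with $q\le Y^{1/2}$ and $\delta=|q\alpha-b|\le Y^{-1/2}$. Then $\delta=\|q\alpha\|$, and
$$J\ge\min\{Y^{1/2},\ X^{-2}Y^{1/2}\}\ge Y^{1/4}.$$
Apply the slicing to $h=n-m$ and the integer $c$ nearest to $h\alpha$.

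For fixed $m$ and $j$, the integer $n$ lies in a progression with difference $q$ and at most $2J+1$ terms. Sieve this progression by the primes $p\in\mathcal P$ with $p\le Y^\sigma$ and $p\nmid q$. By Lemma 6, there are $O(Jg(q)/f(Y))$ possible $n$.

Let $q^*$ be the product of the primes $p\in\mathcal P$ with $p\mid q$ and $p\le Y^\sigma$. Since $nb\equiv mb+j\pmod q$, there is no such $n$ unless $(mb+j,q^*)=1$. Separating $j=0$, we get
$$U\ll\frac{Jg(q)}{f(Y)}\Big(\frac X{f(X)}+R\Big),\tag{11}$$
where
$$R=\#\{(m,j):\ m\in\mathcal A_X,\ 0<|j|\le K,\ (mb+j,q^*)=1\}.$$
We claim that
$$R\ll\frac{KX}{f(X)g(q)}.\tag{12}$$

Suppose first that $q\le X^4$. Fix $j$ and sieve $m\le X$ by the primes $p\in\mathcal P$ with $p\le X^\sigma$. We remove the class $0$, and for $p\mid q$ also the class with $mb+j\equiv0$. These two classes are distinct unless $p\mid j$. So the number of $m$ is
$$\ll\frac X{f(X)}\prod_{\substack{p\in\mathcal P,\ p\le X^\sigma\\ p\mid q,\ p\nmid j}}\Big(1-\frac1p\Big)\le\frac X{f(X)}\cdot\frac{g(j)}{g(q)}\cdot\frac{f(X^4)}{f(X^\sigma)}\ll\frac{Xg(j)}{f(X)g(q)}.$$
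Summing over $j$ with (5) proves (12).

Suppose instead that $q>X^4$. Then $K\ge qt\ge q^{1/2}$. Fix $m$ and sieve $j\in[-K,K]$ by the primes dividing $q^*$, all of which are at most $K^2$. This leaves $O(K/g(q^*))$ values of $j$. Since $g(q)/g(q^*)\le f(Y)/f(Y^\sigma)\ll1$, summing over $m$ proves (12).

Finally, insert (12) in (11) and use $Jg(q)\le M(Y,t)$ and $JK\le2Yt$. ∎

## 5. Proof of Theorem 1(b) and (c)

Assume $S(\psi,\alpha)=\infty$ and write $T=T_{\mathcal A}(\psi,\alpha)$. Put
$$w_k=\min(u_k,v_k,1),\qquad r_k=w_kf_k2^{-k},\qquad\mathcal I=\{k\ge k_0:\ w_k\ge2^{-k}\},$$
where $k_0$ is a large constant. By Lemma 7, $\sum_{k\in\mathcal I}w_k=\infty$. For $k\in\mathcal I$,
$$4^{-k}\le r_k=\min\{\psi(2^k),\ f_k\Delta_k,\ f_k2^{-k}\}<1/4.\tag{13}$$

We have $r_\ell\ll r_k$ for $k\le\ell$ in $\mathcal I$. If $\ell\le4k$, this holds because $r_k/f_k$ is non-increasing and $f_\ell\ll f_k$. If $\ell>4k$, then $r_\ell\ll2^{-\ell/2}\le4^{-k}\le r_k$.

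Define
$$G_k=\sum_{n\in\mathcal A_{2^k}}\mathbf 1_{B(n\alpha,r_k)}.$$
By (8), $\int G_k\asymp w_k$.

**Lemma 12.** *For every $\ell\in\mathcal I$ and every $\mathcal J\subseteq\mathcal I\cap[0,\ell]$,*
$$\sum_{k\in\mathcal J}\int G_kG_\ell\ll w_\ell\Big(1+\sum_{k\in\mathcal J}w_k\Big).$$

*Proof.* Let $k\in\mathcal J$. Put $t=r_k+r_\ell\asymp r_k$ and $M=M(2^\ell,t)$. An arc of $G_k$ and an arc of $G_\ell$ meet only if their centres are within $t$ of each other, and their intersection has measure at most $2r_\ell$. Proposition 11 gives
$$\int G_kG_\ell\ll\frac{w_\ell\,2^{k-\ell}}{f_k}\big(2^\ell r_k+f_\ell+M\big).\tag{14}$$
The first term equals $w_kw_\ell$. By (4), the second is $\ll w_\ell(1+\ell-k)2^{k-\ell}$, whose sum over $k\le\ell$ is $O(w_\ell)$.

By Lemma 9(a), the maximum defining $M$ is attained at a reduced $q$. In three cases the third term is absorbed by the first two:

- If $\Phi(q)\le N(2^k)$, then $r_k\le f_k\theta(q)$ by (13). So $M\le t/\theta(q)\ll f_k\le f_\ell$.
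- If $\Phi(q)>N(2^\ell)$, then $M\le2^\ell/\Phi(q)\le f_\ell$.
- If $\theta(q)\ge c_02^{-\ell}$, then $M\le t/\theta(q)\ll2^\ell r_k$.

For all remaining $k$ we have
$$N(2^k)<\Phi(q)\le N(2^\ell),\qquad\theta(q)<c_02^{-\ell}.$$
By Lemma 9(b), this $q$ depends only on $\ell$, not on $k$. Let $\tau$ be the least index with $\Phi(q)\le N(2^\tau)$. Then $k<\tau$, and
$$M\le2^\ell/\Phi(q)\le2^\ell/N(2^{\tau-1})\le2^{\ell+1-\tau}f_\tau.$$
The third term of (14), summed over these $k$, is therefore
$$\ll w_\ell\sum_{k<\tau}2^{k-\tau}\frac{f_\tau}{f_k}\ll w_\ell\sum_{k<\tau}(1+\tau-k)2^{k-\tau}\ll w_\ell.\qquad∎$$

**Part (b).** For $s\ge k_0$, choose a finite $\mathcal J\subseteq\mathcal I\cap[s,\infty)$ with $\sum_{k\in\mathcal J}w_k\ge1$. Put
$$H_s=\sum_{k\in\mathcal J}G_k\Big/\sum_{k\in\mathcal J}\int G_k.$$
Then $\int H_s=1$. By Lemma 12, $\int H_s^2\le C$, where $C$ depends only on $\mathcal A$ and $\mathcal P$. Since $r_k\le\psi(n)$ for $n\le2^k$, the function $H_s$ vanishes outside
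$$T_s=\bigcup_{n\in\mathcal A,\ n>2^{s/2}}B(n\alpha,\psi(n)).$$
Cauchy–Schwarz gives $\lambda(T_s)\ge1/C$. The sets $T_s$ decrease to $T$, so $\lambda(T)\ge1/C$.

**Part (c), when $\alpha$ is $\mathcal A$-spread.** Suppose $\lambda(T)<1$. Then some compact $E$ of positive measure is disjoint from $T_s$ for all large $s$. Let $\beta>0$ be the left side of (3), and fix $\eta>0$.

For large $k$ we have $r_k<\eta$. Also, by (8), a proportion at least $\beta/2$ of the $n\in\mathcal A_{2^k}$ satisfy $n\alpha\in E^\eta$. Hence, for large $s$,
$$\frac\beta2\le\int_{E^{2\eta}}H_s=\int_{E^{2\eta}\setminus E}H_s\le\big(C\lambda(E^{2\eta}\setminus E)\big)^{1/2}.$$
Since $E$ is compact, the right side tends to $0$ with $\eta$. This is a contradiction.

**Part (c), when $d\mathcal A\subseteq\mathcal A$.** The argument is in the spirit of Cassels' zero–one law. Put $\psi_i(n)=d^{-i}\psi(d^in)$, so that $\psi_0\ge\psi_1\ge\cdots$. The $n$-th term of $S(\psi_i,\alpha)$ is at least $d^{-i}$ times the $(d^in)$-th term of $S(\psi,\alpha)$. The terms of the latter series are non-increasing, so $S(\psi_i,\alpha)=\infty$ for every $i$.

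Choose $0=n_0<n_1<\cdots$ so that $(n_i,n_{i+1}]$ contributes at least $1$ to $S(\psi_i,\alpha)$. Define $\psi'=\psi_i$ on this block. Then $\psi'$ is non-increasing and $S(\psi',\alpha)=\infty$. By (b), the set $T'=T_{\mathcal A}(\psi',\alpha)$ has positive measure.

For each $i$ we have $\psi'(n)\le\psi_i(n)$ for large $n$. Moreover, $\|n\alpha-\gamma\|\le\psi_i(n)$ implies $\|d^in\alpha-d^i\gamma\|\le\psi(d^in)$. Thus $d^i\gamma\in T$ for all $\gamma\in T'$ and all $i$. The map $\gamma\mapsto d\gamma$ is mixing, so
$$\lambda(T')=\lambda\{\gamma\in T':d^i\gamma\in T\}\longrightarrow\lambda(T')\lambda(T)\qquad(i\to\infty).$$
Hence $\lambda(T)=1$. ∎

## 6. The Kurzweil set

Write
$$\kappa(q)=q\|q\alpha\|\frac{f(q)}{g(q)^2}=f(q)\Phi(q)\theta(q).$$

### Sufficiency in Theorem 2

Let $\alpha\in\mathcal B_{\mathcal P}$. Then $\alpha$ is irrational and $\inf_q\kappa(q)>0$. If $\Phi(q)\le N(n)$, then (6) gives
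$$n\theta(q)\ge f(n)\Phi(q)\theta(q)\gg\kappa(q).$$
Hence $\inf_kv_k>0$. By Lemma 7, $\sum_{n\in\mathcal A}\psi(n)=\infty$ then implies $S(\psi,\alpha)=\infty$. So $\alpha\in\mathcal K_{\mathcal A}$ under either hypothesis of Theorem 1(c).

### Necessity in Theorem 2

We work slightly more generally, for use in Corollary 5. Let
$$\mathcal C=\bigcup_{d\in\mathcal D}d\mathcal A,\qquad\text{where }1\in\mathcal D\subseteq\mathbb N\text{ and }\sum_{d\in\mathcal D}\frac{\log2d}d<\infty.\tag{15}$$
By (4) and (8),
$$A(x/d)\ll N(x)\frac{\log2d}d.\tag{16}$$
So the counting function $C(x)$ of $\mathcal C$ is $\asymp N(x)$ for large $x$. Put
$$Z(x)=\bigcup_{n\in\mathcal C,\ n\le x}B(n\alpha,1/N(x)).$$

**Claim.** *If $\lambda(E)>0$ and $\liminf_{x\to\infty}\lambda(E\cap Z(x))=0$, then $\alpha\notin\mathcal K_{\mathcal C}$.*

Choose $0=x_0<x_1<\cdots$ tending to infinity, with $N(x_i)$ increasing, $C(x_i)\ge2C(x_{i-1})$ and $\lambda(E\cap Z(x_i))\le2^{-i}$ for $i\ge1$. Put $\psi=1/N(x_i)$ on $(x_{i-1},x_i]$. Then $\sum_{n\in\mathcal C}\psi(n)=\infty$, while $E\cap T_{\mathcal C}(\psi,\alpha)$ is null by Borel–Cantelli. This proves the claim.

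Suppose that $\alpha$ is not $\mathcal A$-spread. Take $\mathcal C=\mathcal A$ and a compact $E$ of positive measure for which (3) fails. Given $\varepsilon>0$, there are $\eta>0$ and arbitrarily large $x$ such that at most $\varepsilon A(x)$ elements $n\le x$ of $\mathcal A$ have $n\alpha\in E^\eta$. Once $1/N(x)<\eta$, this gives
$$\lambda(E\cap Z(x))\le2\varepsilon A(x)/N(x)\ll\varepsilon.$$
By the claim, $\alpha\notin\mathcal K_{\mathcal A}$.

Suppose next that $\alpha\notin\mathcal B_{\mathcal P}$, and let $\mathcal C$ be as in (15). Given $D,L\ge1$ and a large $q$, put $x=Lf(q)\Phi(q)$. Then $q\le x\le q^2$, so $N(x)\asymp L\Phi(q)$. Use Lemma 8 for $d\le D$ and (16) for $d>D$. This gives
$$\lambda(Z(x))\ll D\Big(\frac1L+L\kappa(q)\Big)+\sum_{d\in\mathcal D,\ d>D}\frac{\log2d}d.$$
Choose $D$ large, then $L$ large, and then $q$ large with $\kappa(q)$ small. The claim applies with $E=\mathbb T$, so
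$$\mathcal K_{\mathcal C}\subseteq\mathcal B_{\mathcal P}.\tag{17}$$
The case $\mathcal D=\{1\}$ completes the proof of Theorem 2. ∎

### Proof of Corollary 5

Let $\mathcal P=\{p\not\equiv1\bmod m\}$. Mertens' theorem in progressions gives $f(x)\asymp(\log x)^{1-1/\varphi(m)}$. The counting function of $\mathcal N_m$ is $\asymp x(\log x)^{1/\varphi(m)-1}$, by a classical theorem of Landau (also a special case of [W]). So $\mathcal N_m$ is $\mathcal P$-sifted. It is closed under multiplication, so Theorems 1 and 2 give the assertions about $\mathcal N_m$.

By the usual descriptions through prime factorisation, the three remaining sets have the form (15):

| $\mathcal C$ | $\mathcal A$ | $\mathcal D$ |
|---|---|---|
| $\mathbb S_2$ | $\mathcal N_4$ | $\{s^2,2s^2:s\in\mathbb N\}$ |
| $\mathbb L$ | $\mathcal N_3$ | $\{s^2,3s^2:s\in\mathbb N\}$ |
| $\mathbb S_2\cap\mathbb L$ | $\mathcal N_{12}$ | $\{s^2:s\in\mathbb N\}$ |

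By Lemma 7, the sums of $\psi$ over $\mathcal A$ and over $\mathcal C$ diverge together. Since $\mathcal A\subseteq\mathcal C$, we get $\mathcal B_{\mathcal P}=\mathcal K_{\mathcal A}\subseteq\mathcal K_{\mathcal C}$. The reverse inclusion is (17). ∎

## 7. The primes

Now let $\mathcal A=\mathcal P=\mathbb P$. Then $\Phi=\varphi$, $f(n)\asymp\log n$ and $N(n)\asymp\pi(n)$. By Vinogradov's theorem [V], $(p\alpha)$ is uniformly distributed for every irrational $\alpha$. So every irrational $\alpha$ is $\mathbb P$-spread.

**Lemma 13.** *If $Q=q_j$ is sufficiently large and $Q(\log Q)^{1/4}\le2^k\le Q(\log Q)^{1/2}$, then $v_k\ge1$.*

*Proof.* If $\varphi(q)\le N(2^k)$, then $\varphi(q)\ll Q(\log Q)^{-1/2}$. But $\varphi(q)\gg Q/\log\log Q$ for all $q\ge Q$. Hence $q<Q$. It follows that $\|q\alpha\|\ge\|q_{j-1}\alpha\|>1/(2Q)$ and $g(q)\ll\log\log Q$. Thus $v_k\gg(\log Q)^{1/4}/\log\log Q$. ∎

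### Proof of Corollary 3

**(a)** Let $\Delta^*(n)$ be the inner minimum in the statement. There is an integer $C$ with $N(n)\le\pi(Cn)$ and $\pi(n)\le N(Cn)$ for large $n$. Hence $\Delta^*(Cn)\le\Delta(n)$ and $\Delta(Cn)\le\Delta^*(n)$.

Compare the stated series with $S(\psi,\alpha)$. The $(Cn)$-th term of each is bounded by a constant times the $n$-th term of the other. Both have non-increasing terms, so they converge together. Now apply Theorem 1.

**(b)** The first equivalence is Theorem 2. By Lemma 9(a), $\inf_q\kappa(q)$ can be computed over reduced $q$. By Legendre's theorem, a reduced $q$ that is not a convergent denominator has $q\|q\alpha\|\ge1/2$, and so $\kappa(q)\gg1$. The second equivalence now follows from $q_j\|q_j\alpha\|\asymp1/a_{j+1}$.

**(c)** In each of two cases we construct $\alpha$ by repeatedly extending a finite continued fraction.

*Suppose $\liminf F(n)/\log n>0$.* We follow a construction from [H]. At stage $y\ge2$, put $P=\prod_{p\le y}p$ and append partial quotients $1$ until $\log q_i>P$. By the Chinese remainder theorem, choose $a_{i+1}\in[1,P]$ with $(q_{i+1},P)=1$, and then $a_{i+2}\in[1,P]$ with $P\mid q_{i+2}$. Put $a_{i+3}=\lfloor\log q_{i+2}\rfloor$.

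The resulting $\alpha$ has $a_{j+1}=O(\log q_j)$, so $\alpha\in\mathrm{BAD}_{\log}\subseteq\mathrm{BAD}_F$. However, $\varphi(q_{i+2})/q_{i+2}\to0$ along the stages. So $\alpha\notin\mathcal K_{\mathbb P}$ by (b).

*Suppose $\liminf F(n)/\log n=0$.* At stage $y$, take a very large $n$ with $F(n)\le(\log n)/y$. Append partial quotients $1$ until $\sqrt n\le q_i\le2\sqrt n$, and put $L=\lfloor\sqrt{\log q_i}\rfloor$.

The numbers $h=aq_i+q_{i-1}$ with $1\le a\le L$ are at most $n$ and coprime to $q_i$. Their prime factors exceeding $\log n$ contribute a bounded factor to $h/\varphi(h)$. So (7), with $z=\log n$, gives
$$\sum_hh/\varphi(h)\ll L+\log\log n\ll L.$$
We can therefore choose $a_{i+1}\le L$ so that $q_{i+1}/\varphi(q_{i+1})$ is bounded by an absolute constant. Put $a_{i+2}=\lfloor\log q_{i+1}\rfloor$.

Since $\varphi(q)/q\gg1/\log\log q$, all the partial quotients satisfy the last condition in (b). So $\alpha\in\mathcal K_{\mathbb P}$. On the other hand, at stage $y$,
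$$q_{i+1}F(q_{i+1})\|q_{i+1}\alpha\|\le F(n)/a_{i+2}\ll1/y.$$
So $\alpha\notin\mathrm{BAD}_F$.

**(d)** We have $u_k\asymp u'_k:=2^k\psi(2^k)/k$. The sequence $u'_k$ is non-increasing, and its sum diverges by Lemma 7. For large $j$, let $k_j$ be the least $k$ with $2^k\ge q_{2j}(\log q_{2j})^{1/4}$.

The $k_j$ are strictly increasing, since $q_{2j+2}\ge2q_{2j}$. By hypothesis $k_j\le Cj$ for some integer $C=C(\alpha)$, and $v_{k_j}\ge1$ by Lemma 13. Hence, for some $j_0$,
$$\sum_k\min(u_k,v_k)\gg\sum_{j\ge j_0}\min(u'_{Cj},1)=\infty.$$
Theorem 1(c) applies. ∎

### Proof of Corollary 4

Fix $\varepsilon>0$ and take $\psi(n)=\varepsilon\log n/(n\log\log n)$ for large $n$. For each large convergent denominator $Q$, Lemma 13 provides $\gg\log\log Q$ indices $k$ with $v_k\ge1$. For these indices, $u_k\asymp\varepsilon/\log\log Q$. So each such range of indices contributes $\gg\varepsilon$ to $\sum\min(u_k,v_k)$.

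Infinitely many of these ranges are pairwise disjoint. Hence the series diverges and $T_{\mathbb P}(\psi,\alpha)$ is full. Letting $\varepsilon\to0$ along a sequence proves the first assertion.

For the converse, we may replace $\omega(x)$ by $\inf_{y\ge x}\omega(y)$ and so assume that $\omega$ is non-decreasing. For large $n$ put
$$\psi(n)=\frac{\log n}{n\,(\log\log n)\sqrt{\omega(n)}}.$$
Let $x_j=q_j(\log q_j)^2$. For large $j$ and $x_{j-1}\le2^k<x_j$, we have $\varphi(q_{j-1})\le N(2^k)$. Therefore
$$v_k\le2^k\|q_{j-1}\alpha\|\le2^k/q_j.$$
Among these $k$, those with $2^k\le q_j/\log q_j$ contribute $O(1/\log q_j)$ to $\sum\min(u_k,v_k)$. There are $O(\log\log q_j)$ others, and each has
$$u_k\ll(\log\log q_j)^{-1}\,\omega(\sqrt{q_j})^{-1/2}.$$
So the whole range contributes
$$\ll\frac1{\log q_j}+\omega(\sqrt{q_j})^{-1/2}.$$
Choose $\alpha$ with $q_j$ growing so fast that these bounds are summable. By Theorem 1(a), almost every $\gamma$ satisfies $\|p\alpha-\gamma\|>\psi(p)$ for all large $p$. For such $\gamma$ and $p$,
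$$\omega(p)\frac{p\log\log p}{\log p}\|p\alpha-\gamma\|\ge\sqrt{\omega(p)}\to\infty.\qquad∎$$
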